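# The dissipative boundary conditions for quasilinear hyperbolic systems are sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional quasilinear hyperbolic system with boundary matrix $K$ is known to be exponentially stable in $W^{2,p}$ if $\rho_p(K)=\inf_\Delta\|\Delta K\Delta^{-1}\|_p<1$, the infimum being over positive diagonal matrices. We prove that this condition cannot be weakened, for any matrix $K$ and any $1\le p\le\infty$. It is necessary already for Burgers equations coupled through $K$, for almost every choice of speeds. In particular, the principle of linearised stability fails in $H^2$, even when the linear stability is robust under changes of the speeds.

## 1. Introduction

Consider
$$u_t+F(u)u_x=0\quad(0<x<1),\qquad u(t,0)=G(u(t,1)). \tag{1}$$
Here $u\in\mathbb R^n$, the maps $F,G$ are smooth, $G(0)=0$, and $F(0)=\operatorname{diag}(\Lambda_1,\dots,\Lambda_n)$ with distinct $\Lambda_i>0$. Put $K=G'(0)$ and $r_i=1/\Lambda_i$.

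Throughout, $X$ is either $W^{m,p}(0,1)$ with $m\ge2$ and $1\le p\le\infty$, or $C^m[0,1]$ with $m\ge1$. In the second case we set $p=\infty$.

The system is *stable* in $X$ if, for every $\varepsilon>0$, all sufficiently small compatible data give global solutions with $\sup_t\|u(t)\|_X\le\varepsilon$. It is *exponentially stable* if all sufficiently small compatible data give global solutions with $\|u(t)\|_X\le Ce^{-\nu t}\|u(0)\|_X$, for fixed $C,\nu>0$.

Writing $\rho$ for the spectral radius, define
$$\rho_0(K)=\max_{\theta\in\mathbb R^n}\rho\big(\operatorname{diag}(e^{\mathrm i\theta_j})K\big),\qquad 
\rho_p(K)=\inf_{\Delta>0\text{ diagonal}}\|\Delta K\Delta^{-1}\|_{\ell^p\to\ell^p}.$$

### Previous results

* The linearisation of (1) is exponentially stable, robustly under small changes of the $\Lambda_i$, if and only if $\rho_0(K)<1$ (Silkowski; see [7, p. 286]).
* If $\rho_\infty(K)<1$, then (1) is exponentially stable in $C^1$ (Qin, Zhao and Li; see [4, 8]).
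* If $\rho_2(K)<1$, then (1) is exponentially stable in $H^2$ (Coron, Bastin and d'Andréa-Novel [3]). They also show that $\rho_0\le\rho_2$, with equality for $n\le5$, and that for each $n\ge6$ some real matrix has $\rho_0<\rho_2$.
* If $\rho_p(K)<1$, then (1) is exponentially stable in $W^{2,p}$ (Coron and Nguyen [6, Theorem 3]).

Whether these sufficient conditions can be improved, and in particular whether $\rho_0(K)<1$ suffices, is a question recorded in [5, §1.2]. The best negative result I know is [6, Theorem 2]. It treats the spaces $C^m$. For a particular family of matrices with $\rho_2<1$ and $\rho_\infty$ arbitrarily close to $1$, it shows that exponential stability can fail.

To my knowledge the question has remained open for every $p<\infty$, including $H^2$, and for general $K$ when $p=\infty$. The recent paper [2], on the systems (2) below, gives further sufficient conditions.

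### New results

We use scalar conservation laws that are coupled only at the boundary:
$$\partial_tu_i+\lambda_i(u_i)\,\partial_xu_i=0,\qquad u(t,0)=G(u(t,1)),\qquad\lambda_i(0)=\Lambda_i. \tag{2}$$
Let $s_i=1/\lambda_i$ be the travel time, so that $s_i(0)=r_i$. We consider two cases.

**(A) Any matrix, almost all speeds.** Here $\lambda_i(u)=\Lambda_i+u$ and $G(v)=Kv$. The numbers $r_1,\dots,r_n$ are linearly independent over the field $\mathbb F$ generated by the entries of $K$.

**(B) Any genuinely nonlinear fluxes, almost all matrices.** Here $\lambda_i'(0)\ne0$ for all $i$, and $G$ may be nonlinear. The entries of $K$ are algebraically independent over $\mathbb Q(s_1'(0),\dots,s_n'(0))$.

Both fields are countable, so each independence condition excludes only a null set.

**Theorem 1.** *Assume (A) or (B).*

1. *If $\rho_p(K)\ge1$, then (2) is not exponentially stable in $X$.*
2. *If $\rho_p(K)>1$, then (2) is not stable in $X$. If also $m\ge2$, then for every $\varepsilon>0$ there are $T>0$ and a smooth solution with $u(0)\in C_c^\infty(0,1)$ such that*
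$$\|u(0)\|_X\le\varepsilon,\qquad\|u\|_{C^1([0,T]\times[0,1])}\le\varepsilon,\qquad\|u(T)\|_X\ge1/\varepsilon.$$

Combining this with the sufficient conditions above gives an exact criterion.

**Corollary 2.** *For every real matrix $K$ and every $1\le p\le\infty$, the following are equivalent:*

* *$\rho_p(K)<1$;*
* *every system (1) with $G'(0)=K$ is exponentially stable in $W^{2,p}$;*
* *some Burgers system (A) with matrix $K$ is exponentially stable in $W^{2,p}$.*

*The same holds for $C^1$, with $p=\infty$.*

**Corollary 3.** *For every $n\ge6$ there is a matrix $K$ with $\rho_0(K)<1$ for which every system (A) is unstable in all the spaces $X$, in particular in $H^2$.*

**Example.** Take Burgers equations with $\Lambda=(1,\sqrt2)$ and $K=\frac23\begin{pmatrix}1&1\\-1&1\end{pmatrix}$. Then $\rho_p(K)=\frac23\,2^{\max(1/p,\,1-1/p)}$. The upper bound follows by interpolation, and the lower bound from the rows and columns of $\Delta K\Delta^{-1}$. So this system is exponentially stable in $W^{2,p}$ exactly when $1.709\ldots<p<2.409\ldots$.

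### Method

Our formulation resembles the approach of Barril, Calsina, Diekmann and Farkas [1] to size-structured populations. They take the history of the boundary influx as the state, and transfer stability to the PDE through a map $\mathcal L$ from histories to profiles. They also identify the obstruction to linearising the PDE: a profile is translated over a distance that depends on the solution.

In their model this effect is transient. In (1) the translated profile is fed back through the boundary, so the effect accumulates. We use the history formulation to control these translations, and then transfer instability through $\mathcal L$. There are three steps.

1. If each component may be rearranged on each passage, signals can grow at the rate given by $\rho_p$ (Section 3).
2. The rearrangements can be chosen to shift each digit of a label by an amount depending only on the earlier digits (Section 3).
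3. An arbitrarily small smooth history makes the travel times perform these shifts on the digits of the time variable (Sections 4 and 5). A fast oscillation added to this history is then amplified (Section 6).

Step 1 parallels the necessity of scaled small-gain conditions in robust control [9–11], and Lemma 5 uses a separation argument from that subject. Those results allow arbitrary norm-bounded operators as perturbations, whereas here the solution must generate the perturbation itself. Lemma 6 is a Doeblin-type coupling. Delay equations for (1), and the use of algebraic independence to separate characteristics, appear in [6].

## 2. Preliminaries

Constants $c,C>0$ depend only on the system and on $X$. Constants $C_T$ may also depend on $T$. Put $r_-=\min r_i$ and $r_+=\max r_i$. We assume $\rho_p(K)\ge1$.

### 2.1 Histories

A *history* is a function $\phi=(\phi_i)$ with $\phi_i\in C_c^\infty(-r_i,0)$, extended by zero to $(-\infty,0]$. For $\phi$ small in $C^1$, define an initial datum $\mathcal L\phi\in C_c^\infty(0,1)$ by
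$$(\mathcal L\phi)_i\big(-t\lambda_i(\phi_i(t))\big)=\phi_i(t),\qquad-r_i\le t\le0.$$
It satisfies the compatibility conditions of every order. Let $u$ be the solution with this datum. Put $b(t)=\phi(t)$ for $t\le0$ and $b(t)=u(t,0)$ for $t\ge0$.

**Lemma 4.** *There is $\delta_0>0$ such that the following hold when $\|\phi\|_{C^1}\le\delta_0$.*

*(a) As long as $\|u(t)\|_{C^1}\le\delta_0$, we have*
$$u_i\big(t+xs_i(b_i(t)),x\big)=b_i(t), \tag{3}$$
$$b(t)=G\big(b_1(\alpha_1(t)),\dots,b_n(\alpha_n(t))\big)\qquad(t\ge0), \tag{4}$$
*where $\alpha_j$ is the inverse of the increasing map $t\mapsto t+s_j(b_j(t))$.*

*(b) Given $T$, if $\|\phi\|_{C^1}$ is small enough, then $u$ exists and is smooth on $[0,T]\times[0,1]$, and $\|u\|_{C^1}\le C_T\|\phi\|_{C^1}$.*

*(c) In the situation of (a), fix $t_*$ and put $x(t)=(t_*-t)\lambda_i(b_i(t))$. Suppose that $x(t)\in[0,1]$ and $|b_i^{(k)}(t)|\le\delta_0$ for $k\le\max(1,m-1)$. Then $c\le-x'(t)\le C$, and*
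$$c\sum_{k\le m}|b_i^{(k)}(t)|\le\sum_{k\le m}|\partial_x^ku_i(t_*,x(t))|\le C\sum_{k\le m}|b_i^{(k)}(t)|.$$

*Proof.* (a) Each $u_i$ is constant along its characteristics, which are therefore straight lines. This gives (3), and the boundary condition gives (4).

(b) While $b$ is small in $C^1$, we have $\alpha_j(t)\le t-r_-/2$ and $\frac12\le\alpha_j'\le2$. So (4) extends $b$ in steps of length $r_-/2$, and each step multiplies the $C^1$ norm by at most a constant. The extension is smooth at $t=0$, because $\phi$ and the right side of (4) both vanish near $0$. Formula (3) then defines the solution.

(c) We have $x'=-\Lambda_i+O(\delta_0)$, and $x^{(k)}=O\big(\sum_{1\le l\le k}|b_i^{(l)}|\big)$ for $2\le k\le m$. Differentiating $b_i(t)=u_i(t_*,x(t))$ gives, by induction on $k\le m$,
$$\partial_x^ku_i=(-r_i)^kb_i^{(k)}+O\Big(\delta_0\sum_{1\le l\le k}|b_i^{(l)}|\Big).\qquad\square$$

### 2.2 Reduction to irreducible matrices

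In case (B) all entries of $K$ are nonzero, so $K$ is irreducible.

In case (A), permute the indices so that $K$ is block triangular, with irreducible or zero diagonal blocks. A diagonal scaling makes the off-diagonal blocks arbitrarily small. Hence $\rho_p(K)$ is the maximum of $\rho_p$ over the diagonal blocks.

Choose a block attaining the maximum, and take data that vanish in all other components. The components in this block then solve a closed system of type (A). For fixed $T$, the data of Proposition 11 below are arbitrarily small in $C^1$, so Lemma 4(b) controls the other components as well. It therefore suffices to prove Theorem 1 for the block.

From now on **$K$ is irreducible**. We call $K$ *monomial* if each row and each column has exactly one nonzero entry.

The function $\gamma\mapsto\rho_p(K\operatorname{diag}(e^{-\gamma r_j}))$ changes by a factor of at most $e^{r_+|\gamma-\gamma'|}$ between $\gamma$ and $\gamma'$. It is therefore continuous, and it tends to $0$ as $\gamma\to\infty$. Fix $\gamma\ge0$ such that
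$$A=K\operatorname{diag}(e^{-\gamma r_j})\quad\text{satisfies}\quad\rho_p(A)=1.$$
If $\rho_p(K)>1$, then $\gamma>0$.

### 2.3 The graph of characteristics and its covers

Call $T>r_+$ *admissible* if $T\ne k\cdot r$ for all $k\in\mathbb N_0^n$. For such $T$ let
$$V=\{T-k\cdot r:k\in\mathbb N_0^n\}\cap(0,\infty),\qquad |V|\le CT^n.$$
A *node of type $i$* is a pair $(\tau,i)$ with $\tau+r_i\in V$. It represents the $i$-th characteristic of the zero solution that leaves $x=0$ at time $\tau$.

A node is a *source* if $\tau<0$. Otherwise $\tau\in V$, and the node has the $n$ *parents* $(\tau-r_j,j)$. The *outputs* are the nodes $o_i=(T-r_i,i)$.

A *cover* is a finite set $\Omega$ with permutations $\pi_1,\dots,\pi_n$. Its nodes are the triples $v=(\tau,i,\omega)$ with $(\tau,i)$ a node and $\omega\in\Omega$. If $\tau>0$, the parents of $v$ are
$$v^j=(\tau-r_j,\ j,\ \pi_j^{-1}\omega),\qquad j=1,\dots,n.$$
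The trivial cover, with $|\Omega|=1$, is the original graph.

A *path* is a sequence $v_0,\dots,v_d$ in which each node is a parent of the preceding one. Its length satisfies $d\le D:=\lceil T/r_-\rceil$. If the types along the path are $i_0,\dots,i_d$, its *weight* is $K_{i_0i_1}\cdots K_{i_{d-1}i_d}$.

A *$G$-solution* $y$ and a *$K$-solution* $z$ are real functions on the nodes of a cover that satisfy, respectively,
$$y(v)=G_i\big(y(v^1),\dots,y(v^n)\big),\qquad z(v)=\sum_jK_{ij}z(v^j) \tag{5}$$
at every non-source node $v$ of type $i$. Each is determined by its source values, which are arbitrary (and small in the case of $y$). The value $z(v)$ is the sum, over all paths from $v$ to a source, of the weight times the source value. A *variation at $y$* is a solution of the first recursion linearised at $y$.

Let $\|\cdot\|$ be the $L^p$ norm for the uniform probability measure on $\Omega$. Put
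$$\|z\|_{\rm in}=\Big(\sum_{(\tau,i)\text{ source}}\|z(\tau,i,\cdot)\|^p\Big)^{1/p},\qquad
\|z\|_{\rm out}=\Big(\sum_i\|z(o_i,\cdot)\|^p\Big)^{1/p},$$
with maxima when $p=\infty$.

A cover is *triangular* if $\Omega=(\mathbb Z/M)^h$ and
$$(\pi_i\omega)_k=\omega_k+\theta_{ik}(\omega),\qquad\text{where }\theta_{ik}\text{ depends only on }\omega_1,\dots,\omega_{k-1}.$$
The case $h=0$ is the trivial cover.

## 3. Growth on a triangular cover

**Lemma 5.** *Let $p<\infty$, and let $A$ be irreducible with $\rho_p(A)=1$. There are vectors $x^1,\dots,x^q\in\mathbb R^n$, not all zero, such that*
$$\sum_l|(Ax^l)_i|^p=\sum_l|x_i^l|^p\qquad\text{for every }i. \tag{6}$$

*Proof.* We have $|A_{ij}|\Delta_i/\Delta_j\le\|\Delta A\Delta^{-1}\|_p$. By irreducibility, all ratios $\Delta_i/\Delta_j$ stay bounded along a minimising sequence, so the infimum defining $\rho_p(A)$ is attained. The assertion is invariant under diagonal conjugation. We may therefore assume $\|A\|_p=1$.

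On the unit sphere of $\ell^p$ put $Q_i(x)=|(Ax)_i|^p-|x_i|^p$. Then $\sum_iQ_i\le0$, with equality on a nonempty compact set $E$.

Suppose that $0$ is not in the convex hull of $Q(E)$. Then there is $w\in\mathbb R^n$ with $w\cdot Q<0$ on an open neighbourhood of $E$. Outside this neighbourhood, $\sum_iQ_i$ is bounded above by a negative constant. For small $\varepsilon>0$ it follows that $\sum_i(1+\varepsilon w_i)Q_i<0$ on the whole sphere. Thus $\|\Delta A\Delta^{-1}\|_p<1$ for $\Delta_i=(1+\varepsilon w_i)^{1/p}$, a contradiction.

So $0$ is a convex combination of points of $Q(E)$. Absorbing the coefficients into the vectors gives (6). $\square$

The next lemma shows that triangular covers can imitate arbitrary permutations.

**Lemma 6.** *Let $\sigma_1,\dots,\sigma_n$ belong to a finite group $\Gamma$ of order $M$, and let $h\ge1$. There are a triangular cover $\Omega=(\mathbb Z/M)^h$ and a map $g:\Omega\to\Gamma$, with fibres of equal size, such that*
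$$g(\pi_i\omega)=\sigma_i\,g(\omega)\quad\text{whenever some digit of }\omega\text{ is }0. \tag{7}$$
*The proportion of $\omega$ with no zero digit is $(1-1/M)^h$.*

*Proof.* Enumerate $\Gamma=\{g_l:l\in\mathbb Z/M\}$ with $g_0=1$. Put $\Pi_k(\omega)=g_{\omega_1}\cdots g_{\omega_k}$, $\Pi_0=1$ and $g=\Pi_h$. The fibres of $g$ have equal size.

Define $\omega'=\pi_i\omega$ one digit at a time. Given $\omega'_1,\dots,\omega'_{k-1}$, let $\theta=\theta_{ik}(\omega)$ be the unique index with
$$\Pi_{k-1}(\omega')\,g_\theta=\sigma_i\Pi_{k-1}(\omega),$$
and set $\omega_k'=\omega_k+\theta$. This defines a triangular permutation.

If $\omega_k=0$, then $\Pi_k(\omega')=\sigma_i\Pi_{k-1}(\omega)=\sigma_i\Pi_k(\omega)$. Once the identity $\Pi_k(\omega')=\sigma_i\Pi_k(\omega)$ holds, the next shift is $0$, so the identity also holds for $k+1$. This proves (7). $\square$

**Lemma 7.** *Under the assumptions of Lemma 5, for every $\varepsilon>0$ there are a triangular cover and $f:\Omega\to\mathbb R^n$ such that*
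$$\sum_i\|f_i\|^p=1,\qquad\|f_i\circ\pi_i-(Af)_i\|\le\varepsilon\quad\text{for all }i.$$

*Proof.* Let $c_1,\dots,c_q$ be real numbers and put $\mu=\sum_l|c_l|^p$. Arrange the $qR$ numbers $|c_l|k^{-1/p}$, with $l\le q$ and $k\le R$, in decreasing order $c_1^*\ge c_2^*\ge\cdots$.

For $t>0$, at most $\mu/t^p$ of these numbers are $\ge t$. Hence $c_j^*\le(\mu/j)^{1/p}$. Since $(s-t)^p\le s^p-t^p$ for $s\ge t\ge0$,
$$\sum_{j\le qR}\big|(\mu/j)^{1/p}-c_j^*\big|^p\le\sum_{j\le qR}\frac\mu j-\sum_{k\le R}\frac\mu k\le\mu\log q. \tag{8}$$

Take the vectors of Lemma 5. On $S=\{\pm1\}\times\{1,\dots,q\}\times\{1,\dots,R\}$ define
$$\hat f(\pm1,l,k)=\pm k^{-1/p}x^l.$$
Apply (8) with $c_l=x^l_i$ and with $c_l=(Ax^l)_i$. By (6), both choices give the same $\mu$. So both $\hat f_i$ and $(A\hat f)_i$ can be rearranged to lie within $\ell^p$ distance $(2\mu\log q)^{1/p}$ of the same list $(\pm(\mu/j)^{1/p})_{j\le qR}$.

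Hence there is a permutation $\sigma_i$ of $S$ such that $\hat f_i\circ\sigma_i-(A\hat f)_i$ is bounded in $\ell^p(S)$ independently of $R$. On the other hand, $\|\hat f\|_{\ell^p(S)}\to\infty$ as $R\to\infty$. Fix $R$ large and normalise. For the uniform probability measure on $S$, the function $\hat f$ then has norm $1$ and the errors have norm at most $\varepsilon/2$.

Apply Lemma 6 to $\Gamma=\operatorname{Sym}(S)$. Fix $s_0\in S$ and put $f(\omega)=\hat f(g(\omega)s_0)$. The point $g(\omega)s_0$ is uniformly distributed on $S$, so $f$ has norm $1$. By (7), each error increases by at most $2\max|\hat f|\,(1-1/M)^{h/p}$. This is less than $\varepsilon/2$ for large $h$. $\square$

**Proposition 8.** *For every admissible $T$ there are a triangular cover and a $K$-solution $z\ne0$ with*
$$\|z\|_{\rm out}\ge c\,T^{-n}e^{\gamma T}\|z\|_{\rm in}. \tag{9}$$
*If $K$ is monomial, the cover can be taken trivial.*

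*If $p=\infty$, we can also arrange that $\|z\|_{\rm in}\le1$, that $z(o_1,\omega^*)\ge ce^{\gamma T}$ for some $\omega^*$, and that every path from $(o_1,\omega^*)$ to a source contributes a nonnegative amount to this value.*

*Proof.* **The case $p<\infty$.** Take $f$ from Lemma 7 and put $z^\flat(\tau,i,\omega)=e^{\gamma\tau}f_i(\pi_i\omega)$. At a non-source node $v=(\tau,i,\omega)$,
$$z^\flat(v)-\sum_jK_{ij}z^\flat(v^j)=e^{\gamma\tau}\big(f_i(\pi_i\omega)-(Af)_i(\omega)\big).$$
Let $z$ be the $K$-solution with the same source values as $z^\flat$. Permutations preserve $\|\cdot\|$, so induction from the sources gives $\|z-z^\flat\|_{\rm out}\le C_T\varepsilon$, with $C_T$ independent of the cover.

Also $\|z\|_{\rm in}\le|V|^{1/p}$ and $\|z^\flat\|_{\rm out}\ge e^{\gamma(T-r_+)}$. Taking $\varepsilon$ small gives (9).

**The case $p=\infty$.** The number $\rho_\infty(A)$ is the spectral radius of $|A|=(|A_{ij}|)$; see [5, §1.2]. By the Perron–Frobenius theorem there is a positive vector $\xi$ with $|A|\xi=\xi$ and $\max_i\xi_i=1$.

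Choose permutations $\sigma_j$ of a finite set such that the products $\sigma_{j_d}^{-1}\cdots\sigma_{j_1}^{-1}$, $0\le d\le D$, are pairwise distinct. For instance, act on the words of length at most $D$, and let $\sigma_j^{-1}$ extend the injection that prefixes $j$ to words of length less than $D$.

Apply Lemma 6 with $h$ large. By a union bound there is $\omega^*$ such that all the labels $\pi_{j_d}^{-1}\cdots\pi_{j_1}^{-1}\omega^*$, $d\le D$, have a zero digit. By (7), their images under $g$ are $\sigma_{j_d}^{-1}\cdots\sigma_{j_1}^{-1}g(\omega^*)$. These labels are therefore distinct, and each source is reached from $(o_1,\omega^*)$ by at most one path.

If a source $(\tau,i,\omega)$ is reached by a path of nonzero weight, give it the value $\pm e^{\gamma\tau}\xi_i$, with the sign of that weight. Give all other sources the value $0$. The function $e^{\gamma\tau}\xi_i$ solves the linear recursion in (5) with $|K|$ in place of $K$. Hence $z(o_1,\omega^*)=e^{\gamma(T-r_1)}\xi_1$, and all the assertions follow.

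**Monomial $K$.** Here $\|\Delta A\Delta^{-1}\|_p$ does not depend on $p$, so $\rho_\infty(A)=1$. On the trivial cover, exactly one path from $o_1$ to a source has nonzero weight. The preceding choice of source values therefore works for every $p$. $\square$

## 4. Independence of the travel times

A *background* is a $G$-solution $y^0$ on the trivial cover. It lifts to every cover. Call it *nonresonant* if, on every cover, the linear forms
$$\beta\longmapsto s_i'(y^0(\tau,i))\,\beta(\tau,i,\omega), \tag{10}$$
indexed by all nodes $(\tau,i,\omega)$, are linearly independent over $\mathbb Q$ on the space of variations at $y^0$. These forms are the first-order changes of the travel times.

**Lemma 9.** *Assume (B), or assume (A) with $K$ not monomial. For every admissible $T$ there are arbitrarily small nonresonant backgrounds.*

*Proof in case (B).* Take $y^0=0$, so that the variations are the $K$-solutions. Suppose that
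$$\sum_{v=(\tau,i,\omega)}q(v)\,s_i'(0)\,\beta(v)=0$$
for all of them, with $q(v)\in\mathbb Q$. Take as source values the indicator function of one source $(\tau_0,i,\omega_0)$.

The left side is then a polynomial in the entries of $K$, with coefficients in $\mathbb Q(s_1'(0),\dots,s_n'(0))$. By (B) it is the zero polynomial, so we may replace $K$ by $\zeta I$. This gives
$$\sum_{d\ge0}q(\tau_0+dr_i,\ i,\ \pi_i^d\omega_0)\,\zeta^d=0\qquad\text{for all }\zeta,$$
where the sum is over those $d$ that give nodes. All these coefficients vanish. Every node has this form for some source, so $q=0$.

*Proof in case (A).* Since $G$ is linear, backgrounds and variations are $K$-solutions. For a node $e$ of the original graph, write $y^0(e)=L_e(Y)$. Here $Y$ is the vector of source values, and $L_e$ is a linear form with coefficients in $\mathbb F$.

**Step 1. For every node $e=(\tau,i)$, some source is reached from $e$ by exactly one path of nonzero weight.**

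Consider the digraph on $\{1,\dots,n\}$ with an arc $j\to j'$ when $K_{jj'}\ne0$. Take a shortest directed cycle $\mathcal C$, allowing a loop. The only arcs between its vertices are those of the cycle.

Starting at $i$, follow a shortest walk to $\mathcal C$, say of length $q$, and then go round $\mathcal C$. Stop when the corresponding path from $e$ reaches a source. Let the types be $i_0=i,i_1,\dots,i_d$.

Take any path of nonzero weight from $e$ to the same source. Since the $r_j$ are rationally independent, its types $j_0=i,j_1,\dots,j_d$ form the same multiset, and $j_d=i_d$.

Suppose the two paths agree before step $l$, where $1\le l<q$ and $l\le d$. Then $j_l$ has distance at least $q-l$ to $\mathcal C$. The only remaining type in the multiset with this property is $i_l$, so $j_l=i_l$. Thus the paths agree at all steps $l<q$.

All remaining types lie on $\mathcal C$. A walk within $\mathcal C$ is determined by its length and its last vertex. Hence the paths coincide.

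Step 1 shows that $L_e\ne0$. It also shows that, on any cover,
$$\text{the function }\beta(e,\cdot)\text{ can be prescribed arbitrarily.} \tag{11}$$
Indeed, use source values supported over the source just found. Then $\beta(e,\cdot)$ is a nonzero multiple of a permutation of these values.

**Step 2. The affine forms $\Lambda_i+L_e$, for $e=(\tau,i)$, are pairwise non-proportional.**

Suppose the forms of two distinct nodes $e=(T-k\cdot r,i)$ and $e'=(T-k'\cdot r,i')$ are proportional. Then $r_iL_e=r_{i'}L_{e'}\ne0$, so $r_i/r_{i'}\in\mathbb F$. By (A), $i=i'$. Hence $L_e=L_{e'}$ and $\nu:=k-k'\ne0$.

Take $\xi\in\mathbb R^n$ with all $\xi_j$ and all $(K\xi)_j$ nonzero, and put $\zeta_j=\xi_j/(K\xi)_j$. In multi-index notation, the function $(T-l\cdot r,j)\mapsto\zeta^l(K\xi)_j$ is a $K$-solution. So $\zeta^\nu=1$. This gives the identity of rational functions
$$\prod_j\xi_j^{\nu_j}=\prod_j(K\xi)_j^{\nu_j}.$$

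Let $J=\{j:\nu_j\ne0\}$. By unique factorisation, for each $j\in J$ there is $j'\in J$ such that $(K\xi)_{j'}$ is a multiple of $\xi_j$. The map $j\mapsto j'$ is injective, so it is a permutation of $J$. Thus the rows indexed by $J$ have one nonzero entry each, in distinct columns of $J$. Irreducibility forces $J=\{1,\dots,n\}$. Then $K$ is monomial, contrary to assumption.

**Step 3. Choice of the background.**

Choose $Y$ arbitrarily small, with coordinates algebraically independent over $\mathbb F(\Lambda_1,\dots,\Lambda_n)$. A rational relation among the forms (10) reads
$$\sum_{e=(\tau,i)}\frac{B_e(\beta)}{(\Lambda_i+L_e(Y))^2}=0,\qquad B_e(\beta)=\sum_\omega q(e,\omega)\beta(e,\omega).$$
If $\beta$ has rational source values, then $B_e(\beta)\in\mathbb F$, so the relation holds identically in $Y$. By Steps 1 and 2, the denominators vanish on distinct hyperplanes. Hence every $B_e(\beta)$ is zero. By linearity this holds for all $\beta$, and (11) gives $q=0$. $\square$

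## 5. A small history that realises a triangular cover

Fix an admissible $T$ and a triangular cover, taken trivial if $K$ is monomial.

Choose $0<a<r_-/4$ so small that:

* for each $i$, the intervals $[\tau-2a,\tau+2a]$ belonging to the sources $(\tau,i)$ are disjoint and lie in $(-r_i,0)$;
* every non-source node has $\tau>2a$.

Choose $\eta>0$ so small that $2(D+2)\eta<1$ and $(1-2(D+2)\eta)^h>\frac12$.

Given scales $\ell_1,\dots,\ell_h>0$, define the *digits* of a time $t$, and the set of times away from the jumps of the digits, by
$$\operatorname{dig}(t)=\big(\lfloor t/\ell_k\rfloor\bmod M\big)_{k\le h}\in\Omega,\qquad
P(\mu)=\{t:\operatorname{dist}(t/\ell_k,\mathbb Z)>\mu\text{ for all }k\}.$$
Put
$$O_i=\{t\in P((D+2)\eta):|t-(T-r_i)|<a/2\}.$$

We use two smooth cut-offs with values in $[0,1]$. The first, $\chi\in C_c^\infty(-2a,2a)$, equals $1$ on $[-a,a]$. The second, $\psi$, is $1$-periodic, vanishes near $\mathbb Z$, and equals $1$ at distance at least $\eta$ from $\mathbb Z$. Put
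$$\Psi_k(t)=\prod_{j\le k}\psi(t/\ell_j),\qquad\Psi_0=1.$$
Any function of the first $k$ digits of $t$ becomes smooth when multiplied by $\Psi_k$.

**Proposition 10.** *For every $\varepsilon>0$ there are scales $\ell_k$, a $G$-solution $y$ on the cover and a history $\bar\phi$ with the following properties.*

*(i) $\max|y|\le\varepsilon$ and $\|\bar\phi\|_{C^m}\le\varepsilon$.*

*(ii) For every node and every $k$,*
$$\operatorname{dist}\big(s_i(y(\tau,i,\omega))/\ell_k-\theta_{ik}(\omega),\ M\mathbb Z\big)<\eta.$$

*(iii) If $(\tau,i)$ is a source, $|t-\tau|\le a$ and $t\in P(\eta)$, then $\bar\phi_i(t)=y(\tau,i,\operatorname{dig}(t))$.*

*(iv) For every $\omega$, every source time $\tau$ and every $i$,*
$$\big|\{t:|t-\tau|<2a,\ \operatorname{dig}(t)=\omega\}\big|<\frac{8a}{|\Omega|},\qquad
\big|\{t\in O_i:\operatorname{dig}(t)=\omega\}\big|>\frac a{2|\Omega|}.$$

*Proof.* If $h=0$, take $y=0$ and $\bar\phi=0$. Otherwise use Lemma 9 to choose a nonresonant background $y^0$, as small as needed.

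By Kronecker's theorem, a linear subspace of $\mathbb R^d$ that is annihilated by no nonzero integer vector is dense modulo $(M\mathbb Z)^d$. The first $k-1$ digits form a cover on their own, and $\theta_{ik}$ is a function on that cover. Apply Kronecker's theorem to the forms (10) on it, and lift the result to $\Omega$. We obtain a variation $\beta^k$ at $y^0$, depending on $\omega$ only through its first $k-1$ digits, such that at all nodes
$$\operatorname{dist}\big(s_i'(y^0(\tau,i))\beta^k(\tau,i,\omega)-\theta_{ik}(\omega),\ M\mathbb Z\big)<\eta/3. \tag{12}$$

Let $Y^0$ and $B^k$ be the vectors of source values of $y^0$ and $\beta^k$ on the full cover. Let $\Phi$ be the smooth map that sends the source values of a $G$-solution $y$ to its vector of travel times $(s_i(y(\tau,i,\omega)))$. Then $\Phi'(Y^0)B^k$ has the entries $s_i'(y^0)\beta^k$.

Choose an open ball $U$ about $Y^0$ such that
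$$|\Phi'(Y)B^k-\Phi'(Y^0)B^k|_\infty<\eta/3\qquad(Y\in U,\ k\le h). \tag{13}$$

We choose $\ell_1,\dots,\ell_h$ in turn, and set $Y^k=Y^{k-1}+\ell_kB^k$. Suppose $Y^{k-1}\in U$. By Dirichlet's theorem on simultaneous approximation, there are arbitrarily small $\ell_k>0$ such that all entries of $\Phi(Y^{k-1})/\ell_k$ are within $\eta/3$ of $M\mathbb Z$. For small such $\ell_k$ we have $Y^k\in U$ and
$$\frac{\Phi(Y^k)}{\ell_k}=\frac{\Phi(Y^{k-1})}{\ell_k}+\int_0^1\Phi'(Y^{k-1}+t\ell_kB^k)B^k\,dt.$$
By (12) and (13), the $G$-solution with source values $Y^k$ satisfies (ii) at scale $\ell_k$. The inequalities at the earlier scales are strict, so they persist when $\ell_k$ is small enough.

Let $y$ have source values $Y^h$. Then (ii) holds. Define
$$\bar\phi_i(t)=\sum_{\tau:\,(\tau,i)\text{ source}}\chi(t-\tau)\Big[y^0(\tau,i)+\sum_{k=1}^h\ell_k\Psi_{k-1}(t)\,\beta^k(\tau,i,\operatorname{dig}(t))\Big].$$
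This is a smooth history, and it satisfies (iii). Its $k$-th term is $\ell_k$ times a smooth function that is fixed before $\ell_k$ is chosen. Thus (i) holds if $y^0$, and then each $\ell_k$ in turn, is small enough.

For (iv), the conditions at the first $k-1$ scales define finite unions of intervals. As $\ell_k\to0$, prescribing the $k$-th digit retains a proportion of such a set that tends to $1/M$. If we also require $\operatorname{dist}(t/\ell_k,\mathbb Z)>(D+2)\eta$, the proportion tends to $(1-2(D+2)\eta)/M$. By the choice of $\eta$, (iv) holds if each $\ell_k$ is small enough. $\square$

### Following characteristics backwards

From now on take $\varepsilon$ so small that $D|s_j(w)-r_j|<a/4$ for all $j$ and all $|w|\le\varepsilon$.

Let $t\in O_i$. Consider a path $v_l=(\tau_l,i_l,\omega^l)$ starting at $v_0=(o_i,\operatorname{dig}(t))$. Attach times to it by
$$t_0=t,\qquad t_l=t_{l-1}-s_{i_l}(y(v_l)).$$
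We claim that
$$|t_l-\tau_l|<3a/4,\qquad t_l\in P((D+2-l)\eta),\qquad\operatorname{dig}(t_l)=\omega^l. \tag{14}$$

The first assertion follows from the choice of $\varepsilon$. The other two follow by induction on $l$. By Proposition 10(ii), the number $t_l/\ell_k$ differs modulo $M$ by less than $\eta$ from $t_{l-1}/\ell_k-\theta_{i_lk}(\omega^l)$. So the distance to $\mathbb Z$ drops by less than $\eta$, and the $k$-th digit of $t_l$ is $\omega_k^{l-1}-\theta_{i_lk}(\omega^l)$. This equals $\omega_k^l$, because $\omega^{l-1}=\pi_{i_l}\omega^l$.

If $v_l$ is not a source, then $t_l>a$. If $v_l$ is a source, then $t_l\in P(2\eta)$. In that case $\bar\phi_{i_l}$ equals the constant $y(v_l)$ on a neighbourhood of $t_l$ whose radius does not depend on $t$.

## 6. Proof of the main results

### 6.1 The case $m\ge2$

**Proposition 11.** *Let $m\ge2$, let $T$ be admissible, and put $T_*=T-r_-/2$. For all $\delta,\delta'>0$ there is a smooth solution on $[0,T]$ with $u(0)\in C_c^\infty(0,1)$ such that*
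$$\|u(0)\|_X\le\delta,\qquad\|u\|_{C^1([0,T]\times[0,1])}\le\delta',\qquad\|u(T_*)\|_X\ge c\,\delta\,T^{-n}e^{\gamma T}.$$

*Proof.* Take the cover and $z$ from Proposition 8, and fix $a,\eta$ as in Section 5. The remaining parameters are chosen in this order: an amplitude $\kappa>0$, the number $\varepsilon$ of Proposition 10, and a frequency $N$.

Let $y$ and $\bar\phi$ be given by Proposition 10. Let $\tilde z$ be the variation at $y$ that has the same source values as $z$. The cover is fixed, so $\tilde z\to z$ as $\varepsilon\to0$. We may therefore assume $\|\tilde z\|_{\rm out}\ge\frac12\|z\|_{\rm out}$.

By Dirichlet's theorem, we can let $N\to\infty$ along a sequence such that
$$Ns_i(y(\tau,i,\omega))\to0\pmod{2\pi}\qquad\text{at every node}. \tag{15}$$
Use the history
$$\phi_i(t)=\bar\phi_i(t)+\kappa N^{-m}\sin(Nt)\sum_{\tau:\,(\tau,i)\text{ source}}\chi(t-\tau)\Psi_h(t)\,z(\tau,i,\operatorname{dig}(t)).$$

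**The initial norm.** The added term tends to $0$ in $C^{m-1}$, and hence in $C^1$. For small $\varepsilon$ and large $N$, Lemma 4(b) gives a smooth solution on $[0,T]$ with $C^1$ norm at most $\min(\delta',\delta_0)$.

In the $m$-th derivative of the added term, only the part in which all derivatives fall on the sine does not tend to $0$. By Proposition 10(iv) and Lemma 4(c), for large $N$,
$$\|u(0)\|_X\le C_0\big(\varepsilon+\kappa a^{1/p}\|z\|_{\rm in}\big), \tag{16}$$
where $C_0$ depends only on the system and on $X$.

**Propagation.** For $t\in O_i$ and a path as in (14), define the rescaled profile
$$W_l(\xi)=\kappa^{-1}N^m\big[b_{i_l}(t_l+\xi/N)-y(v_l)\big].$$
We claim that, uniformly in $t\in O_i$,
$$W_l(\xi)-\tilde z(v_l)\sin(Nt+\xi)\longrightarrow0\quad\text{in }C^m_{\rm loc}(\mathbb R). \tag{17}$$

We argue by induction from the sources. Suppose $v_l$ is a source. By (14), on any bounded $\xi$-interval and for large $N$, we have exactly $W_l(\xi)=z(v_l)\sin(Nt_l+\xi)$. By (15), $N(t_l-t)\to0$ modulo $2\pi$. This proves (17) at the sources.

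Now suppose $v_l$ is not a source. Extend the path by each of its parents $v^j$. Let $t^j$ and $W^j$ be the corresponding times and profiles, and assume (17) for them. The $j$-th characteristic leaving $x=0$ at time $t^j+\xi/N$ reaches $x=1$ at time $t_l+H_j(\xi)/N$, where
$$H_j(\xi)=\xi+N\Big[s_j\big(y(v^j)+\kappa N^{-m}W^j(\xi)\big)-s_j\big(y(v^j)\big)\Big].$$
The $W^j$ are bounded in $C^m_{\rm loc}$, so $H_j=\mathrm{id}+O(N^{1-m})$ in $C^m_{\rm loc}$. Since $m\ge2$, both $H_j$ and $H_j^{-1}$ tend to the identity in $C^m_{\rm loc}$. Therefore $W^j\circ H_j^{-1}$ has the same asymptotics (17) as $W^j$.

Equation (4) reads
$$y(v_l)+\kappa N^{-m}W_l=G_{i_l}\Big(\big(y(v^j)+\kappa N^{-m}\,W^j\circ H_j^{-1}\big)_{j=1}^n\Big).$$
Taylor's formula, together with the recursions for $y$ and $\tilde z$, now gives (17) for $W_l$.

**The final norm.** Take $l=0$ and $\xi=0$ in (17). Uniformly for $t\in O_i$, we get $|b_i(t)|\le\varepsilon+o(1)$, $\ b_i^{(k)}(t)=o(1)$ for $1\le k<m$, and
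$$b_i^{(m)}(t)=\kappa\,\tilde z(o_i,\operatorname{dig}(t))\sin(Nt+m\pi/2)+o(1).$$
The set $O_i$ is a finite union of intervals, independent of $N$, on each of which the digits are constant. By Proposition 10(iv), for large $N$,
$$\sum_i\|b_i^{(m)}\|_{L^p(O_i)}\ge c\,\kappa a^{1/p}\|z\|_{\rm out}.$$
Since $a<r_-/4$, the $i$-th characteristics leaving at times in $O_i$ are inside $(0,1)$ at time $T_*$. Lemma 4(c) gives
$$\|u(T_*)\|_X\ge c\,\kappa a^{1/p}\|z\|_{\rm out}. \tag{18}$$

Define $\kappa$ by $\kappa a^{1/p}\|z\|_{\rm in}=\delta/(2C_0)$. Then take $\varepsilon\le\delta/(2C_0)$ small enough, and finally take $N$ large. The proposition follows from (9), (16) and (18). $\square$

*Proof of Theorem 1 for $m\ge2$.* Exponential stability and Proposition 11 would give $cT^{-n}e^{\gamma T}\le Ce^{-\nu T_*}$ for all admissible $T$. This is impossible, since $\gamma\ge0$.

If $\rho_p(K)>1$, then $\gamma>0$. Take $\delta=\delta'=\varepsilon$, and choose $T$ with $c\varepsilon T^{-n}e^{\gamma T}\ge1/\varepsilon$. This gives assertion 2, with final time $T_*$. $\square$

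### 6.2 The case $X=C^1$

Take the cover, $z$ and $\omega^*$ from Proposition 8 with $p=\infty$. Let $0<3\kappa\le\varepsilon_0\le\delta_0$, and apply Proposition 10 with $\varepsilon\le\kappa$. By its part (iv), there is $t\in O_1$ with $\operatorname{dig}(t)=\omega^*$.

Consider the finitely many paths from $(o_1,\omega^*)$ to a source, with the times attached in (14). By (14), the type $i_d$ and the time $t_d$ at the end of such a path determine its source $v_d$. We can therefore add narrow smooth bumps to $\bar\phi$ and obtain a history $\phi$ with
$$\phi_{i_d}(t_d)=y(v_d),\qquad\phi_{i_d}'(t_d)=\kappa z(v_d)$$
for all these paths, and with $\|\phi\|_{C^1}\le3\kappa$. Then $\|u(0)\|_{C^1}\le C\kappa$.

Suppose the solution exists on $[0,T]$ and its $C^1$ norm stays at most $\varepsilon_0$. Induction from the sources, using (4), gives $b_{i_l}(t_l)=y(v_l)$ along every path. Differentiating (4) at a non-source node gives
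$$b_{i_l}'(t_l)=\sum_j\frac{\partial_jG_{i_l}\big(y(v^1),\dots,y(v^n)\big)}{1+s_j'(y(v^j))\,b_j'(t^j)}\;b_j'(t^j),$$
where $v^j$ and $t^j$ are the parents and their times. The numerators equal $K_{i_lj}+O(\varepsilon)$. The denominators lie in $[e^{-C\varepsilon_0},e^{C\varepsilon_0}]$.

Expand this recursion over paths. Every path contributes nonnegatively to $z(o_1,\omega^*)$, so
$$b_1'(t)\ge\kappa\big(e^{-C\varepsilon_0D}z(o_1,\omega^*)-C_T\varepsilon\big).$$
Take $\varepsilon$ small in terms of $T$. Since $|b'(t)|\le C\|u(t)\|_{C^1}$, we obtain
$$\|u(t)\|_{C^1}\ge c\,\kappa\,e^{(\gamma-C_1\varepsilon_0)T}\qquad\text{at a time }t\in[T-2r_+,T]. \tag{19}$$
The constants $c$ and $C_1$ do not depend on $T$, $\kappa$ or $\varepsilon_0$.

Suppose the system is exponentially stable with rate $\nu$. Fix $\varepsilon_0$ with $C_1\varepsilon_0<\nu$. Then fix $\kappa$ so small that all solutions with $\|u(0)\|_{C^1}\le C\kappa$ stay in the ball of radius $\varepsilon_0$. For large $T$, (19) contradicts the decay estimate.

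Suppose instead that $\gamma>0$ and the system is stable. Fix $\varepsilon_0$ with $C_1\varepsilon_0<\gamma$, and fix $\kappa$ in the same way. For large $T$, the right side of (19) exceeds $\varepsilon_0$, again a contradiction. This completes the proof of Theorem 1. $\square$

### 6.3 Proof of Corollary 3

We first show that $\rho_2(K)\le\rho_p(K)$ for every matrix $K$ and every $p$. By Section 2.2 and homogeneity, we may assume that $K$ is irreducible and $\rho_2(K)=1$.

Take the vectors of Lemma 5 for the exponent $2$. Put $Z=\sum_lg_lx^l$, where the $g_l$ are independent standard Gaussian variables. By (6), $Z_i$ and $(KZ)_i$ have the same law for each $i$. Hence, for every positive diagonal $\Delta$ and every $p<\infty$,
$$\mathbb E\,|\Delta KZ|_p^p=\mathbb E\,|\Delta Z|_p^p>0.$$
It follows that $\|\Delta K\Delta^{-1}\|_p\ge1$. Letting $p\to\infty$ covers the remaining case.

For $n\ge6$, [3] provides a matrix with $\rho_0<\rho_2$. A suitable positive multiple $K$ of it satisfies
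$$\rho_0(K)<1<\rho_2(K)\le\rho_p(K)\qquad\text{for all }1\le p\le\infty.$$
The second assertion of Theorem 1 now applies in every space $X$. $\square$

**Scope.** Some hypothesis on the nonlinearity is needed in Theorem 1, since linear systems with $\rho_0(K)<1$ are exponentially stable. The theorem determines exactly which boundary matrices guarantee exponential stability for all systems, and it gives the exact criterion for each system of type (A) or (B) in $W^{2,p}$ and $C^1$. It does not classify individual systems whose components also interact in the interior, and it makes no assertion about shock formation.
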